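\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\mrD}{\mathrm{D}}
\newcommand{\mrL}{\mathrm{L}}
\newcommand{\mrW}{\mathrm{W}}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\PNG}{t\text{-}\mathrm{PNG}}

\title{A short proof of local convergence in $t$-PNG}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that $t$-PNG with zero boundary converges locally to stationary $t$-PNG. This was conjectured by Drillick and Lin \cite{DL} and first proved by Bal\'azs, Bestwick, Borisov, Emrah and Jay \cite{BBBEJ}. We bound the number of discrepancies between the two models along a down-right path by their height differences at the two endpoints. We apply this bound to a staircase whose steps are images of one another under area-preserving maps. The shape theorem gives one step on which discrepancies are unlikely, and scale invariance moves that step to the window of interest. No second class particle has to be followed, and the convergence holds in total variation.
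\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Polynuclear growth (PNG) describes an interface on which islands of unit height appear at Poisson space-time points, widen at unit speed, and merge on contact. After a rotation of space-time, the edges of the islands trace out the lines of Hammersley's process \cite{Ham}. Aggarwal, Borodin and Wheeler \cite{ABW} introduced the deformation $t$-PNG, in which two colliding lines survive with probability $t$, and showed that its height has Tracy--Widom fluctuations. Drillick and Lin \cite{DL} then proved an almost sure shape theorem and constructed stationary versions of the model.

Seen from a distant point, a growth model is expected to look stationary. For Hammersley's process, Aldous and Diaconis \cite{AD} proved this by classifying invariant measures. Cator and Groeneboom \cite{CG} found a second proof, based on the asymptotic direction of a second class particle.

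The statement for general $t$ was conjectured in \cite[Remark 1.4]{DL} and established by Bal\'azs, Bestwick, Borisov, Emrah and Jay \cite{BBBEJ}. Starting from the two results of Drillick and Lin just mentioned, they compute the limit shape of a model with one-sided boundary and deduce a law of large numbers for tagged second class particles. They control another family of second class particles by comparing its labels with an exclusion process in a blocking measure. Finally, they squeeze the zero-boundary model between two one-sided models. The proof below starts from the same two results and replaces these steps by one counting inequality and a scaling argument.

\subsection{Results and methods}
Fix $0\le t<1$. Take three independent Poisson processes: \emph{nucleations} of intensity $1$ in $\bbR^2_{>0}$, \emph{sources} of rate $b\ge0$ on the positive horizontal axis, and \emph{sinks} of rate $l\ge0$ on the positive vertical axis. A line runs upwards from each nucleation and each source, and a line runs to the right from each nucleation and each sink. Meetings of lines are resolved in increasing order of their coordinate sum, each by a fresh coin. With probability $t$ (heads) both lines continue, and with probability $1-t$ (tails) both end. The law of the resulting set of lines is denoted by $\PNG(b,l)$. The \emph{zero-boundary} model is $\PNG(0,0)$, and the \emph{stationary model with parameter} $\lambda>0$ is $\PNG\bigl(\lambda,\frac1{\lambda(1-t)}\bigr)$.

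For a configuration $\zeta$, a point $\bfu\in\bbR^2_{>0}$ and $a>0$, the \emph{window} $\mrW_a(\zeta,\bfu)$ is the pair of a.s.\ finite sets
\[
 \{r\in(0,a]:\bfu+(r,0)\in\zeta\},\qquad \{r\in(0,a]:\bfu+(0,r)\in\zeta\}.
\]
Let $\nu_a^\lambda$ be the law of a pair of independent Poisson processes on $(0,a]$ with respective rates $\lambda$ and $\frac1{\lambda(1-t)}$.

\begin{thm}\label{th:main}
Let $\theta\sim\PNG(0,0)$ and $\lambda>0$. Suppose that the points $\bfv_k=(x_k,y_k)\in\bbR^2_{>0}$ satisfy $|\bfv_k|\to\infty$ and $y_k/x_k\to\lambda^2(1-t)$. Then, for every $a>0$, the law of $\mrW_a(\theta,\bfv_k)$ converges to $\nu^\lambda_a$ in total variation.

In particular, let $\mathcal I^1,\dots,\mathcal I^M\subset\bbR_{>0}\times\{0\}$ and $\mathcal J^1,\dots,\mathcal J^N\subset\{0\}\times\bbR_{>0}$ be disjoint bounded intervals of lengths $m_1,\dots,m_M$ and $n_1,\dots,n_N$. Then, as $k\to\infty$,
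\begin{multline*}
 \Bigl(\bigl(|\theta\cap(\bfv_k+\mathcal I^i)|\bigr)_{i\le M},\ \bigl(|\theta\cap(\bfv_k+\mathcal J^j)|\bigr)_{j\le N}\Bigr)\\
 \xrightarrow{d}\ \bigotimes_{i=1}^M\Pois[\lambda m_i]\ \otimes\ \bigotimes_{j=1}^N\Pois\Bigl[\frac{n_j}{\lambda(1-t)}\Bigr].
\end{multline*}
\end{thm}

The second assertion is \cite[Theorem 1.1]{BBBEJ}. There the two rates are written as $\frac1{\sqrt{1-t}}\sqrt{y/x}$ and $\frac1{\sqrt{1-t}}\sqrt{x/y}$, where $(x,y)=\lim\bfv_k/|\bfv_k|$.

For the proof, we couple $\theta$ with a stationary model $\eta$ whose height at $\bfv_k$ agrees with that of $\theta$ to leading order. Along any down-right path, the number of discrepancies between $\theta$ and $\eta$ is at most the sum of their height differences at the two ends. Hence discrepancies are rare on average over the steps of a suitably long staircase starting near $\bfv_k$. We let the staircase follow a hyperbola, so that its steps are related by the maps $(x,y)\mapsto(cx,y/c)$. These maps preserve the law of $\theta$, and therefore a single good step is enough.

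Each ingredient has a history. Comparison through a model with one-sided boundary appears in \cite{CG} and \cite{BBBEJ}. The fact that height differences of ordered models count second class particles is used in \cite[Sections 3 and 4]{BBBEJ}. Scale invariance is a classical tool for Hammersley's process; see \cite{AD}. Averaging over many windows is standard in the theory of hydrodynamic limits \cite{KL}. What is added here is their combination along the hyperbolic staircase, which turns the averaged statement into one about a prescribed window.

\subsection{Organization of the paper}
Section \ref{S:coupling} constructs the coupling and records the scale invariance. Section \ref{S:height} states the two results quoted from \cite{DL} and proves the bound on discrepancies. Section \ref{S:proof} proves Theorem \ref{th:main}. No result of \cite{BBBEJ} is used.

\section{Coupling and scaling}\label{S:coupling}

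Write $\phi\le\psi$ if the vertical lines of $\phi$ are contained in those of $\psi$ and the horizontal lines of $\psi$ are contained in those of $\phi$. Couplings that respect this order are given in \cite[Lemma 4.3]{DL} and \cite[Lemma 2.1]{BBBEJ}. We construct one directly, by the usual device of letting all models share their coins.

Fix $\mu>0$ and sample the nucleations, sources and sinks of the stationary model with parameter $\mu$. Extend every line they emit to an infinite ray. Call a point where two rays with different starting points meet a \emph{junction}, and attach an independent coin to every junction. Almost surely, parallel rays are disjoint, no junction is the starting point of a ray, and bounded sets contain finitely many junctions.

The junctions cut the rays into \emph{edges}, each of which will be occupied ($1$) or vacant ($0$). Once the first edge of every ray has been given a state, the others are determined junction by junction, in increasing order of coordinate sum. If the edges below and to the left of a junction have states $V$ and $H$, then the edges above it and to its right receive the states
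\begin{equation}\label{eq:rule}
 (V',H')=\begin{cases}
  (V,H)&\text{on heads},\\
  \bigl((V-H)^+,(H-V)^+\bigr)&\text{on tails}.
 \end{cases}
\end{equation}
The coin is independent of $(V,H)$ and matters only when $V=H=1$, so the occupied edges follow the rules of $t$-PNG. We obtain three models on one probability space by occupying the first edges of the rays that start from
\begin{itemize}
 \item the nucleations only, which gives $\theta\sim\PNG(0,0)$;
 \item the nucleations and sources, which gives $\omega\sim\PNG(\mu,0)$;
 \item the nucleations, sources and sinks, which gives $\eta\sim\PNG\bigl(\mu,\frac1{\mu(1-t)}\bigr)$.
\end{itemize}

\begin{lem}\label{lm:order}
Almost surely, $\theta\le\omega$ and $\eta\le\omega$.
\end{lem}
\begin{proof}
Both relations hold on the first edges. In either case of \eqref{eq:rule}, $V'$ is non-decreasing in $V$ and non-increasing in $H$, while $H'$ is non-increasing in $V$ and non-decreasing in $H$. So the relations pass through every junction.
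\end{proof}

For $c>0$, let $T_c(x,y)=(cx,y/c)$.

\begin{lem}\label{lm:scaling}
The configuration $T_c\theta$ has the law of $\theta$, and $T_c\eta$ is stationary with parameter $\mu/c$.
\end{lem}
\begin{proof}
The map $T_c$ preserves the directions of the rays and the order of the junctions along each ray, so it commutes with the recursion \eqref{eq:rule}. It preserves area, and hence the law of the nucleations. It divides the rate of the sources by $c$ and multiplies the rate of the sinks by $c$.
\end{proof}

\section{Height function}\label{S:height}

The \emph{height function} $\mrL_\zeta$ of a configuration $\zeta$ vanishes at the origin and increases by one whenever a line is crossed rightwards or upwards. It is taken to be right-continuous. Note that $\mrL_{T_c\zeta}(T_c\bfu)=\mrL_\zeta(\bfu)$. We quote the shape theorem and the Burke property.

\begin{thm}[{Drillick and Lin \cite[Theorems 1.1 and 1.8]{DL}}]\label{th:DL}
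Let $\theta$ have zero boundary and let $\eta$ be stationary with parameter $\mu$.
\begin{enumerate}
 \item[(a)] Almost surely, $\mrL_\theta(r,r)/r\to2/\sqrt{1-t}$ as $r\to\infty$.
 \item[(b)] For $x,y>0$, the lines of $\eta$ meet the top side and the right side of $[0,x]\times[0,y]$ in independent Poisson processes with respective rates $\mu$ and $\frac1{\mu(1-t)}$.
\end{enumerate}
\end{thm}

We use (b) through two standard consequences: for $\bfu=(x,y)\in\bbR^2_{>0}$ and $a>0$,
\begin{equation}\label{eq:stat}
 \bbE\,\mrL_\eta(\bfu)=\mu x+\frac y{\mu(1-t)}\qquad\text{and}\qquad \mrW_a(\eta,\bfu)\sim\nu_a^\mu.
\end{equation}
For the first, count lines along the bottom and right sides of $[0,x]\times[0,y]$. For the second, (b) shows that the restrictions of $\eta$ to $(x,x+a]\times[0,y]$ and $[0,x]\times(y,y+a]$ are independent stationary models. Then apply (b) to the top side of the former and the right side of the latter.

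We return to the coupling of Section \ref{S:coupling} and set
\[
 \mrD=\mrL_\eta-\mrL_\theta.
\]
A \emph{down-right path} consists of finitely many segments, each directed downwards or to the right. For such a path $\Gamma$, let $\Delta_\Gamma(\phi,\psi)$ be the number of points of $\Gamma$ that belong to exactly one of the configurations $\phi$ and $\psi$.

\begin{lem}\label{lm:count}
We have $\mrD\ge0$. For any fixed down-right path $\Gamma\subset\bbR^2_{>0}$ from $\bfp$ to $\bfp'$, almost surely
\[
 \Delta_\Gamma(\theta,\eta)\le \mrD(\bfp)+\mrD(\bfp').
\]
\end{lem}
\begin{proof}
Write $\mrD=A+B$ with $A=\mrL_\omega-\mrL_\theta$ and $B=\mrL_\eta-\mrL_\omega$. The function $A$ vanishes on the vertical axis and, since $\theta\le\omega$, is non-decreasing to the right. The function $B$ vanishes on the horizontal axis and, since $\eta\le\omega$, is non-decreasing upwards. Hence $A,B\ge0$.

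Almost surely, $\Gamma$ meets the rays only perpendicularly and one at a time, away from its own corners and endpoints. Along $\Gamma$, a height function rises by one at each vertical line and falls by one at each horizontal line. So if $\phi\le\psi$, then $\mrL_\psi-\mrL_\phi$ rises by one at each point counted by $\Delta_\Gamma(\phi,\psi)$ and is otherwise constant. Therefore
\begin{align*}
 \Delta_\Gamma(\theta,\omega)&=A(\bfp')-A(\bfp)\le\mrD(\bfp'),\\
 \Delta_\Gamma(\eta,\omega)&=B(\bfp)-B(\bfp')\le\mrD(\bfp).
\end{align*}
Wherever $\theta$ and $\eta$ differ, one of them differs from $\omega$. Adding the two bounds completes the proof.
\end{proof}

\section{Proof of local convergence}\label{S:proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Fix $a>0$. We drop the index $k$ and write $\bfv=(x,y)$ for $\bfv_k$. All limits are taken as $k\to\infty$, and implied constants do not depend on $k$. Put
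\[
 s=\sqrt{\frac{xy}{1-t}},\qquad \mu=\sqrt{\frac y{x(1-t)}},\qquad q=1+\frac a{\min\{x,y\}}.
\]
Then $\mu x=\frac y{\mu(1-t)}=s$, and the hypotheses give $s\to\infty$, $\mu\to\lambda$ and $q-1=O(1/s)$.

Use the coupling of Section \ref{S:coupling} with this $\mu$. By \eqref{eq:stat} and Lemma \ref{lm:count},
\[
 g:=\bbE\,\mrD(\bfv)=2s-\bbE\,\mrL_\theta(\bfv)\ge0.
\]
By Lemma \ref{lm:scaling}, $\mrL_\theta(\bfv)$ has the law of $\mrL_\theta(\sqrt{xy},\sqrt{xy})$. Theorem \ref{th:DL}(a) and Fatou's lemma give $\liminf\bbE\,\mrL_\theta(\bfv)/s\ge2$, so $g=o(s)$. The integer $n=\lceil\sqrt{s(1+g)}\,\rceil$ therefore satisfies
\begin{equation}\label{eq:n}
 \frac{1+g}n\to0,\qquad \frac ns\to0,\qquad\text{and hence}\qquad q^n-1=O\Bigl(\frac ns\Bigr).
\end{equation}

Let $\Gamma_0$ be the path that goes down from $(x,qy)$ to $\bfv$ and then right to $(qx,y)$. Both of its arms have length at least $a$. The path $\Gamma_j=T_{q^j}\Gamma_0$ runs from $\bfp_j$ to $\bfp_{j+1}$, where
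\[
 \bfp_j=(q^jx,\,q^{1-j}y).
\]
Thus $\Gamma_0,\dots,\Gamma_{n-1}$ join into a down-right path from $\bfp_0$ to $\bfp_n$; see Figure \ref{fig:stairs}.

\begin{figure}[ht]
 \begin{center}
  \begin{tikzpicture}[scale=0.85]
   \draw(0,6)--(0,0)--(7.5,0);
   \draw[dotted,thick,domain=1.78:7.2,samples=60,smooth] plot(\x,{10.4/\x});
   \draw[very thick,red](2,5.2)--(2,4)--(2.6,4);
   \draw[very thick](2.6,4)--(2.6,3.077)--(3.38,3.077);
   \draw[very thick,blue](3.38,3.077)--(3.38,2.367)--(4.394,2.367);
   \draw[very thick](4.394,2.367)--(4.394,1.821)--(5.712,1.821);
   \fill(2,5.2)circle(2pt) node[above right]{$\bfp_0$};
   \fill(2.6,4)circle(2pt) node[above right]{$\bfp_1$};
   \fill(5.712,1.821)circle(2pt) node[above right]{$\bfp_n$};
   \fill(2,4)circle(2pt) node[below left]{$\bfv$};
   \node[red,left] at (2,4.7){$\Gamma_0$};
   \node[blue,below left] at (3.45,2.45){$\Gamma_j$};
  \end{tikzpicture}
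  \caption{The points $\bfp_j$ lie on a hyperbola. Each step $\Gamma_j$ is carried to $\Gamma_0$ by a map that preserves the law of $\theta$.}\label{fig:stairs}
 \end{center}
\end{figure}

Lemma \ref{lm:scaling} and the monotonicity of the height give $\bbE\,\mrL_\theta(\bfp_j)=\bbE\,\mrL_\theta(\bfp_0)\ge\bbE\,\mrL_\theta(\bfv)=2s-g$. By \eqref{eq:stat}, $\bbE\,\mrL_\eta(\bfp_j)=s(q^j+q^{1-j})$. Since $q^j+q^{1-j}-2=q^{-j}\bigl(q-1+(q^j-1)^2\bigr)$, we obtain
\[
 \bbE\,\mrD(\bfp_j)\le g+s(q-1)+s(q^n-1)^2=O\Bigl(1+g+\frac{n^2}s\Bigr)\qquad\text{for }0\le j\le n.
\]
Now Lemma \ref{lm:count} and \eqref{eq:n} yield
\[
 \frac1n\sum_{j=0}^{n-1}\bbE\,\Delta_{\Gamma_j}(\theta,\eta)\le\frac{\bbE\,\mrD(\bfp_0)+\bbE\,\mrD(\bfp_n)}n=O\Bigl(\frac{1+g}n+\frac ns\Bigr)\longrightarrow0.
\]
Let $j=j(k)$ be the index of a smallest term of this sum. This index is deterministic, and by Markov's inequality $\bbP\{\theta\cap\Gamma_j\ne\eta\cap\Gamma_j\}\to0$.

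Set $\theta'=T_{q^{-j}}\theta$ and $\eta'=T_{q^{-j}}\eta$. With probability tending to one, these configurations agree on $\Gamma_0$, so
\[
 \bbP\{\mrW_a(\theta',\bfv)\ne\mrW_a(\eta',\bfv)\}\to0.
\]
By Lemma \ref{lm:scaling} and \eqref{eq:stat}, the first window has the law of $\mrW_a(\theta,\bfv)$ and the second has law $\nu_a^{q^j\mu}$. Since $1\le q^j\le q^n\to1$, we have $q^j\mu\to\lambda$. Poisson processes on $(0,a]$ with rates $b$ and $b'$ can be coupled to differ with probability at most $a|b-b'|$, so $\nu_a^{q^j\mu}\to\nu_a^\lambda$ in total variation. This proves the first assertion. The second follows by choosing $a$ so that all the intervals lie in $[0,a]^2$.
\end{proof}

\begin{rem}
Given the window at $\bfv_k$, the configuration in the box $\bfv_k+(0,a]^2$ is a $t$-PNG whose sources and sinks are the points of the window. So the whole picture of $\theta$ in this box, translated to the origin, also converges in total variation to that of the stationary model with parameter $\lambda$. Replacing $\bfv_k$ by $\bfv_k-(a/2,a/2)$ gives the same for boxes centred at $\bfv_k$, which covers the two-sided formulation in \cite[Remark 1.4]{DL}.
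\end{rem}

\begin{thebibliography}{9}

\bibitem{ABW}
A.~Aggarwal, A.~Borodin and M.~Wheeler.
Deformed polynuclear growth in $(1+1)$ dimensions.
\emph{Int. Math. Res. Not. IMRN}, 2023. arXiv:2108.06018.

\bibitem{AD}
D.~Aldous and P.~Diaconis.
Hammersley's interacting particle process and longest increasing subsequences.
\emph{Probab. Theory Related Fields}, 103:199--213, 1995.

\bibitem{BBBEJ}
M.~Bal\'azs, R.~Bestwick, A.~Borisov, E.~Emrah and J.~Jay.
Local convergence in $t$-PNG.
arXiv:2512.10550, 2025.

\bibitem{CG}
E.~Cator and P.~Groeneboom.
Hammersley's process with sources and sinks.
\emph{Ann. Probab.}, 33(3):879--903, 2005.

\bibitem{DL}
H.~Drillick and Y.~Lin.
Hydrodynamics of the $t$-PNG model via a colored $t$-PNG model.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 60(2), 2024. doi:10.1214/22-AIHP1343, arXiv:2204.11158.

\bibitem{Ham}
J.~M. Hammersley.
A few seedlings of research.
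In \emph{Proceedings of the Sixth Berkeley Symposium on Mathematical Statistics and Probability, Vol.~I}, pages 345--394. Univ. California Press, 1972.

\bibitem{KL}
C.~Kipnis and C.~Landim.
\emph{Scaling Limits of Interacting Particle Systems}.
Springer, Berlin, 1999.

\end{thebibliography}

\end{document}
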